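\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The Voisin map and second type lines, without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

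\begin{abstract}
Gounelas and Kouvidakis proved, by degenerating to the Fermat cubic, that the Voisin map of a general cubic fourfold is
birational on the exceptional divisor over the second type locus. We give a short direct proof: in the space of cubics
containing a fixed line, the tangent hyperplane to the branch divisor determines the ramification point. We also give
elementary proofs of their description of the second type locus of the Fermat fourfold and of their monodromy results
for cubic threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The lines on a smooth complex cubic hypersurface $X=V(f)\subset\PP^{n+1}$ are parametrised by its Fano scheme
$F\subset\G(2,n+2)$. Clemens and Griffiths \cite{cg} divided them into two types. A line $\ell$ is of first type if the
partial derivatives of $f$ span the three-dimensional space of quadratic forms on $\ell$, and of second type otherwise.
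We write $F_2\subset F$ for the second type locus.

This paper gives new proofs of the three theorems of Gounelas--Kouvidakis \cite{gk} on these lines. The first (see
Section \ref{sec:fermat}) concerns one particular cubic.

\begin{thmA}
For the Fermat cubic $V(x_0^3+\cdots+x_5^3)\subset\PP^5$, the locus $F_2$ is a reduced union of $55$ surfaces. Ten are
isomorphic to the product of the Fermat cubic curve with itself, and the other $45$ to the Fermat cubic surface.
\end{thmA}

For a general line $\ell$ on a cubic fourfold there is a unique plane $\Pi$ with $X\cap\Pi=2\ell+m$, where $m$ is a line.
The assignment $\ell\mapsto m$ is Voisin's map $\phi:F\dashrightarrow F$ \cite{voisin}. When $X$ is general it becomes a
morphism on the blowup of $F$ along $F_2$ \cite{amerik}. The main result (see Section \ref{sec:voisin}) is the following,
which answered a question of Huybrechts.

\begin{thmB}
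Let $X\subset\PP^5$ be a general cubic fourfold. Then $\phi$ maps the exceptional divisor $E\subset\Bl_{F_2}F$
birationally onto a divisor $D\subset F$.
\end{thmB}

The only earlier proof we know is that of \cite{gk}; the later paper \cite{gg} quotes the result from there. That proof
starts from Theorem A, studies $\phi$ over each of the $55$ components, and finds $360$ residual lines through a general
point of the Fermat cubic. It then compares this count with the class of $\phi_*[E]$ by conservation of number.

The proof here needs no degeneration and no intersection theory, and it is independent of Theorem A. We fix the residual
line $m$ and vary the cubic. The cubics for which $m$ is residual to a second type line form a hypersurface $\Delta$ in
the vector space of cubics containing $m$. Adding to $f$ a cubic that vanishes on $\Pi$ does not change $X\cap\Pi$, and
this forces the tangent hyperplane $T_f\Delta$ to contain all such cubics. No hyperplane can do so for two different
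planes through $m$, so $\Pi$ is unique.

Finally (see Section \ref{sec:monodromy}) we treat threefolds. Let $\bL\to F$ be the universal line, and let
$C_\ell\subset F$ be the closure of the set of lines other than $\ell$ that meet $\ell$.

\begin{thmC}
On a general cubic threefold $X\subset\PP^4$, the following covers have full symmetric monodromy group:
\begin{enumerate}
\item the map $\bL\to X$, of degree $6$;
\item the map $\pi_\ell:C_\ell\to\ell$, $\ell'\mapsto\ell\cap\ell'$, of degree $5$, for a general $\ell\in F$;
\item the map $\pi_\ell$, of degree $4$, for a general $\ell\in F_2$.
\end{enumerate}
\end{thmC}

\textbf{Attribution.} Recovering a point from the tangent hyperplane to a discriminant is the idea behind the classical
biduality theorem \cite[Chapter 1]{gkz}; the contribution here is to apply it to $\phi$. Describing the fibres of $\phi$
by residual conics goes back to Voisin (see \cite[\S6.4.5]{huybrechts}), and the incidence variety of Section
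\ref{sec:voisin} is that of \cite[Proposition 4.2]{gklines} with the residual line held fixed. No result of
\cite{gk,gklines} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. For a smooth cubic $n$-fold with $n\geq3$, the scheme $F$ is smooth and irreducible of dimension
$2n-4$ \cite[Chapter 2]{huybrechts}. Let $\mathcal U$ and $\mathcal Q$ be its tautological sub- and quotient bundles. As a
scheme, $F_2$ is defined by the $3\times3$ minors of
\[
\beta:\mathcal Q\to\Sym^2\mathcal U^\vee,\qquad v\mapsto(\partial_vf)|_\ell .
\]
The partial derivatives of $f$ have no common zero on $\ell$, so $\beta$ has rank at least two everywhere. We need the
following standard facts, which underlie the statement of Theorem B.

\begin{proposition}[{\cite[Lemma 1]{amerik}, \cite[Chapter 6]{huybrechts}}]\label{prop:standard}
A general cubic fourfold contains no plane, and its second type locus $F_2$ is a smooth irreducible surface.
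\end{proposition}

We also recall the usual description of the blowup (cf.\ \cite[Remark 2.2.19]{huybrechts}). For any smooth cubic
fourfold, row and column operations bring $\beta$ locally to the form
\begin{equation}\label{eq:local}
(v_1,v_2,v_3,v_4)\mapsto(v_1,\,v_2,\,av_3+bv_4),\qquad\text{so that } F_2=V(a,b).
\end{equation}
For general $X$ the blowup is therefore given locally by $av_3+bv_4=0$ in $F\times\PP^1$, that is, it parametrises lines in
the kernel of $\beta$. Now $\beta(v)=0$ says that $f$, restricted to the plane $\langle\ell,v\rangle$, vanishes doubly
along $\ell$. Hence
\[
\Bl_{F_2}F=\{(\ell,\Pi):X\cap\Pi=2\ell+m\text{ for some line }m\},\qquad\phi(\ell,\Pi)=m .
\]
The divisor $E$ consists of the pairs with $\ell\in F_2$. It is a $\PP^1$-bundle over $F_2$, and so an irreducible
threefold.

\section{The Fermat Cubic Fourfold}\label{sec:fermat}

Let $X$ be the Fermat fourfold. For $I\subset\{0,\ldots,5\}$, let $\PP_I\subset\PP^5$ be the subspace with coordinates
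$x_i$, $i\in I$, and let $X_I=X\cap\PP_I$ be the Fermat cubic in it.

\begin{proof}[Proof of Theorem A]
Parametrise a line $\ell\subset X$ by linear forms $x_i=l_i(s,t)$, and let $p_{ij}=\det(l_i,l_j)$ be its Pl\"ucker
coordinates. The partial derivatives of $f$ restrict to $3l_i^2$, and Vandermonde's formula gives
\[
\det(l_i^2,l_j^2,l_k^2)=2\,p_{ij}p_{ik}p_{jk}.
\]
So $\ell$ is of second type if and only if no three of the $l_i$ are pairwise independent. Equivalently, for a suitable
choice of $s,t$, every $l_i$ is a multiple of $s$ or of $t$. This says that $\ell$ joins a point $a\in X_I$ to a point
$b\in X_J$ for some partition $\{0,\ldots,5\}=I\sqcup J$. Conversely every such join lies in $X$, because
\begin{equation}\label{eq:join}
f(sa+tb)=s^3f(a)+t^3f(b)\qquad(a\in\PP_I,\ b\in\PP_J).
\end{equation}
Thus $F_2$ is the union of the products $X_I\times X_J$, each embedded by the Segre map. Note that $X_I$ is empty if
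$|I|\leq1$. Each of the $10$ partitions of type $(3,3)$ gives a product of two Fermat curves. Each of the $15$ of type
$(2,4)$ gives three Fermat surfaces, as $X_I$ is then three points. These $55$ surfaces are distinct, since a general line
in any of them determines the partition.

It remains to check that $F_2$ is reduced. Near a general point of one of the surfaces, $p_{ij}$ is invertible for $i\in I$
and $j\in J$. There $F_2$ is cut out in $F$ by the $p_{ij}$ with $i,j$ in the same part. These equations define
$\PP_I\times\PP_J$ in the Grassmannian, so by \eqref{eq:join} the scheme $F_2$ agrees there with the smooth scheme
$X_I\times X_J$. By \eqref{eq:local} it is a local complete intersection, so being generically reduced it is reduced.
\end{proof}

\section{The Voisin Map over the Second Type Locus}\label{sec:voisin}

\subsection{Cubics containing a fixed line}

Cubic forms on $\PP^5$ make up a vector space of dimension $56$. Write $I_\Lambda$ for the subspace of those vanishing on a
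linear space $\Lambda$. Fix a line $m$, so that $\dim I_m=52$. If $f\in I_m$ and $\Pi\supset m$ is a plane, then $f|_\Pi$
is the equation of $m$ times a quadratic form, which we call the \emph{residual form}.

The pairs $(\ell,\Pi)$, with $\Pi$ a plane through $m$ and $\ell$ a line in $\Pi$, form a $\PP^2$-bundle $B$ over $\PP^3$.
Let $Z\subset I_m\times B$ consist of the triples $(f,\ell,\Pi)$ whose residual form is a multiple, possibly zero, of the
square of the equation of $\ell$. This imposes five independent linear conditions on $f$, and $\dim B=5$. So $Z$ is a
vector bundle over $B$, and the projection
\[
\Phi:Z\to I_m
\]
is a proper morphism between smooth varieties of dimension $52$. Let $R\subset Z$ be the locus where the partial
derivatives of $f$ do not span the quadratic forms on $\ell$. Singular cubics are allowed throughout.

Given $(\ell,\Pi)\in B$, choose coordinates $x_0,x_1,x_2,y_1,y_2,y_3$ with $\Pi=V(y_1,y_2,y_3)$ and $m=\Pi\cap V(x_2)$, and
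let $\lambda(x)$ be an equation of $\ell$ in $\Pi$. The fibre of $Z$ over $(\ell,\Pi)$ consists of the forms
\begin{equation}\label{eq:f}
f=c\,x_2\lambda^2+\sum_{i=1}^3y_i\,q_i(x)+(\text{terms of degree at least $2$ in $y$}),
\end{equation}
where the constant $c$, the quadratic forms $q_i$ and the remaining terms are arbitrary. The planes
$\Pi_u=\{y_i=u_ix_2,\ i=1,2,3\}$, for $u\in\CC^3$, form an open neighbourhood of $\Pi$ among the planes through $m$. The
residual form of $f$ on $\Pi_u$ is
\begin{equation}\label{eq:residual}
c\lambda^2+\sum_{i=1}^3u_i\,q_i+(\text{terms of degree at least $2$ in $u$}).
\end{equation}

\begin{lemma}\label{lem:hypersurface}
The locus $R$ is irreducible of dimension $51$, and $\Delta=\Phi(R)$ is a hypersurface in $I_m$.
\end{lemma}
\begin{proof}
On $\ell$ we have $\partial f/\partial x_j=0$ and $\partial f/\partial y_i=q_i$. So $R$ is defined by the linear dependence
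of the three binary quadratic forms $q_i|_\ell$. Locally over $B$, this is the vanishing of the determinant of a
$3\times3$ matrix of independent fibre coordinates. That determinant is irreducible, which gives the first claim.

For the second it is enough to find a point of $R$ that is isolated in its fibre under $\Phi$. Take $\lambda=x_0$ and
\[
f=x_2x_0^2+y_1x_1^2+y_2x_1x_2+y_3^2x_2 .
\]
This gives a point of $R$, as $q_3=0$. The residual form on $\Pi_u$ is $x_0^2+u_1x_1^2+u_2x_1x_2+u_3^2x_2^2$, which is a
square only for $u=0$.
\end{proof}

\begin{lemma}\label{lem:differential}
For every $z=(f,\ell,\Pi)\in R$, the image of $d\Phi_z$ is a proper subspace of $I_m$ containing $I_\Pi$.
\end{lemma}
\begin{proof}
If $g\in I_\Pi$, then $(f+tg,\ell,\Pi)\in Z$ for all $t$. So $g$ is in the image.

As $\dim Z=\dim I_m$, it remains to show that $d\Phi_z$ has a kernel. If $c=0$ in \eqref{eq:f}, we can move $\ell$ inside
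$\Pi$ while keeping $f$ fixed. Otherwise rescale $\lambda$ so that $c=1$. Since the $q_i|_\ell$ are dependent, there are
$u\neq0$ and a linear form $\mu$ with $\sum u_iq_i=2\lambda\mu$. By \eqref{eq:residual}, the residual form of $f$ on
$\Pi_{\varepsilon u}$ is $(\lambda+\varepsilon\mu)^2$ modulo $\varepsilon^2$. This is a nonzero tangent vector to $Z$ along
which $f$ is constant.
\end{proof}

\subsection{The tangent hyperplane to the branch divisor}

Let $R^\circ\subset R$ be the set of points $z=(f,\ell,\Pi)$ such that $f|_\Pi\neq0$, the varieties $R$ and $\Delta$ are
smooth at $z$ and $f$ respectively, and $d\Phi_z(T_zR)=T_f\Delta$. By generic smoothness, $R^\circ$ is open and dense in
$R$.

\begin{proposition}\label{prop:injective}
The map $\Phi$ is injective on $R^\circ$.
\end{proposition}
\begin{proof}
Let $z=(f,\ell,\Pi)\in R^\circ$. The image of $d\Phi_z$ contains $T_f\Delta$, which is a hyperplane by Lemma
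\ref{lem:hypersurface}. By Lemma \ref{lem:differential} the two are equal, and
\[
I_\Pi\subset T_f\Delta .
\]
Suppose that $(f,\ell',\Pi')$ is also in $R^\circ$. If $\Pi'\neq\Pi$, then $\Pi\cap\Pi'=m$, so the linear equations of the
two planes together generate the ideal of $m$. Then $I_m=I_\Pi+I_{\Pi'}\subset T_f\Delta$, which is absurd. Hence
$\Pi'=\Pi$. The nonzero form $f|_\Pi$ determines its double line, so $\ell'=\ell$ as well.
\end{proof}

\begin{proof}[Proof of Theorem B]
Now let $m$ vary, and write $R_m$ and $R_m^\circ$ for the loci above. Their definitions are equivariant under $\GL_6$. So
the quadruples $(f,m,\ell,\Pi)$ with $(f,\ell,\Pi)\in R_m\setminus R_m^\circ$ form a bundle over $\G(2,6)$, of total
dimension at most $8+50=58$. Those with a given general $f$ therefore form a set of dimension at most $58-56=2$.

Fix a general $f$. Every $(\ell,\Pi)\in E$ gives a point $(f,\ell,\Pi)\in R_m$, where $m=\phi(\ell,\Pi)$. Since $E$ is an
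irreducible threefold, this point lies in $R_m^\circ$ for all $(\ell,\Pi)$ in a dense open subset of $E$. By Proposition
\ref{prop:injective}, $\phi$ is injective on that subset. As we are in characteristic zero, $\phi|_E$ is birational onto
its image, which is then a divisor in the fourfold $F$.
\end{proof}

\section{Monodromy of Lines on Cubic 3-Folds}\label{sec:monodromy}

Let $X=V(f)\subset\PP^4$ be a smooth cubic threefold. We recall from \cite{cg} that through all but finitely many points
of $X$ there pass six lines, counted with multiplicity, and that a second type line counts at least twice. So a general
point of a line $\ell\subset X$ lies on at most five other lines, and on at most four if $\ell\in F_2$. We will write
these lines as the roots of a polynomial and apply the following standard specialisation principle. Recall that Galois
groups over $\CC(t)$ are the same as monodromy groups \cite{harris}.

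\begin{lemma}\label{lem:special}
Let $P_a(t,w)$ be a polynomial of degree at most $d$ in $w$, depending polynomially on $a\in\CC^N$. If for one value of $a$
it has $d$ distinct roots and Galois group $S_d$ over $\CC(t)$, then the same is true for general $a$.
\end{lemma}
\begin{proof}
For the given value, choose finitely many loops in the $t$-line that avoid the zeros of the leading coefficient and of the
discriminant, and whose monodromy generates $S_d$. The same loops induce the same permutations for nearby $a$. So the
property holds on a nonempty Euclidean open set.

The property says that the curve of tuples $(t,w_1,\ldots,w_d)$, where $P_a(t,\cdot)$ has degree $d$ and the $w_i$ are
distinct roots of it, is nonempty and irreducible. This is a constructible condition on $a$ \cite[9.7.7]{ega}, so it holds
on a dense Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem C]
We begin with (2) and (3). Put $\delta=1$ if $\ell$ is of first type and $\delta=0$ otherwise, and let $d=4+\delta$. A
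base point free pencil of binary quadratic forms is spanned by two squares. So, as in \cite[\S6]{cg}, there are coordinates
in which $\ell=V(y_0,y_1,y_2)$ and
\begin{equation}\label{eq:normal}
f=x_0^2y_0+x_1^2y_1+\delta x_0x_1y_2+x_0Q_0(y)+x_1Q_1(y)+K(y),
\end{equation}
with $Q_0,Q_1$ quadratic and $K$ cubic. The pairs $(f,\ell)$ of each type are thus the $\GL_5$-translates of one
irreducible family, and it suffices to treat general $Q_0,Q_1,K$.

Expanding \eqref{eq:normal}, we see that the line joining $(1:t:0:0:0)\in\ell$ to $(0:z:y_0:1:w)$ lies in $X$ if and only
if
\[
y_0=-t^2-\delta tw,\qquad hz+Q_0+tQ_1=0,\qquad z^2+zQ_1+K=0,
\]
where $h=2t+\delta w$ and the forms are evaluated at $(y_0,1,w)$. Eliminating $y_0$ and $z$ gives
\[
P(t,w)=(Q_0+tQ_1)^2-hQ_1(Q_0+tQ_1)+h^2K,
\]
of degree at most $d$ in $w$. Suppose that for general $t$ it has $d$ distinct roots, all with $h\neq0$; this is an open
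condition on $Q_0,Q_1,K$. The roots then give $d$ distinct lines other than $\ell$, hence the whole fibre of $\pi_\ell$. By
Lemma \ref{lem:special}, we need only one such $P$ with group $S_d$. Its cubic need not be smooth.

For $\delta=1$ take $(Q_0,Q_1,K)=(y_1^2,\,0,\,y_2^3)$, so that
\[
P=w^3(w+2t)^2+1 .
\]
No root has $h=0$, and $P$ is irreducible because $-w^{-3}$ is not a square in $\CC(w)$. With $w=tv$ the equation becomes
$v^3(v+2)^2=-t^{-5}$, so a loop around $t=\infty$ has cycle type $(3,2)$. Its cube is a transposition. A transitive group
of prime degree containing a transposition is the full symmetric group, so we get $S_5$.

For $\delta=0$ take $(Q_0,Q_1,K)=(y_2^2,\,0,\,\tfrac14y_1^2(y_1+y_2))$, so that
\[
P=w^4+t^2(w+1).
\]
Here $h=2t\neq0$, and $P$ is irreducible because $-w^4/(w+1)$ is not a square in $\CC(w)$. As $t\to\infty$, one root tends
to $-1$ and the others satisfy $w^3\sim-t^2$, which gives a $3$-cycle. The group thus has order divisible by $12$, and
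contains $A_4$. The discriminant $t^6(256-27t^2)$ is not a square, so the group is $S_4$.

For (1), the monodromy group is transitive since $\bL$ is irreducible. A general line $\ell$ meets the open set
$U\subset X$ over which $\bL\to X$ is an unramified cover. Loops in $\ell\cap U$ fix the sheet given by $\ell$, and by (2)
they realise every permutation of the other five. So the group is $S_6$.
\end{proof}

\begin{remark}
In degree four, transitivity and a transposition alone would not suffice, as the dihedral group of order eight has both.
The argument for (3) in the February 2023 preprint of \cite{gk} does not rule out this group. The $3$-cycle above does.
\end{remark}

\begin{thebibliography}{GKZ94}

\bibitem[Ame09]{amerik}
E.~Amerik, \emph{A computation of invariants of a rational self-map}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18}
(2009), no.~3.

\bibitem[CG72]{cg}
C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95}
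(1972), 281--356.

\bibitem[GKZ94]{gkz}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[GG26]{gg}
F.~Giovenzana and L.~Giovenzana, \emph{Lines, twisted cubics on cubic fourfolds, and the monodromy of the Voisin map},
\'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article No.~14.

\bibitem[GK21]{gklines}
F.~Gounelas and A.~Kouvidakis, \emph{Geometry of lines on a cubic fourfold}, arXiv:2109.08493.

\bibitem[GK25]{gk}
F.~Gounelas and A.~Kouvidakis, \emph{The Fermat cubic and monodromy of lines}, New York J. Math. \textbf{31} (2025),
650--667; arXiv:2302.09562.

\bibitem[Gro66]{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28}
(1966).

\bibitem[Har79]{harris}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

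\bibitem[Huy23]{huybrechts}
D.~Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge University Press, 2023.

\bibitem[Voi04]{voisin}
C.~Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, 2004,
761--792.

\end{thebibliography}

\end{document}
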